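\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ct}{\tilde c}

\title{Purchase history and product lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm designs its product line knowing that a downstream seller will price on the consumer's purchase history. Doval and Skreta show that the firm offers a menu with a pruned product line, provided that a monotonicity constraint is slack. I remove this proviso. For all parameter values, I characterize the optimal allocations through a dual program and give an explicit necessary and sufficient condition for a menu to be optimal. When the firm's share of downstream profits is at most $\sqrt2-1$, I obtain the optimal mechanism in every market; where no menu is optimal, it offers low types free lotteries. For larger shares, pruning itself can fail. The optimal product line can be complete despite downstream price discrimination, and every good produced can exceed the highest first-best quality.
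\end{abstract}

\section{Introduction}

A consumer who picks a product from a rich product line tells later sellers what she is willing to pay. If they use this information against her, the first seller must compensate her for giving it away. Doval and Skreta (2021; henceforth DS) study this trade-off in a model in which an upstream firm sells quality, as in Mussa and Rosen (1978), and a downstream firm observes the sale before pricing a second good. Their main results, Propositions 3 and 4, say that the upstream firm prunes its product line, so that purchases become less informative.

Those propositions solve a relaxed program, which omits the monotonicity constraint implied by truthtelling. For every value of the upstream firm's share $\gamma$ of downstream profits, there is an open set of markets in which the relaxed solution violates that constraint. DS leave these markets open, noting that the problem then no longer reduces to the design of posterior means. This article studies their problem with the constraint imposed.

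\paragraph{Preview of results:} Proposition \ref{p:dual} gives necessary and sufficient conditions for optimality at all parameter values. The monotonicity constraint replaces the consumer's virtual value with an endogenous one, and optimality can be checked on single types and pairs of types.

Proposition \ref{p:menu} uses these conditions to determine exactly when a menu is optimal. In a \emph{mass} market, where an uninformed downstream firm charges a low price, no menu is optimal once the relaxed solution fails to be monotone. In a \emph{premium} market, where it charges a high price, the menu that prevents price discrimination remains optimal on a strictly larger region than the one in DS.

Proposition \ref{p:lottery} describes a mechanism that takes over beyond that region. Low types choose between a free chance at a downstream discount and a free chance at an upstream good. Together, the two results solve every market when $\gamma\le\sqrt2-1$, which includes the case of separate firms, and every premium market when $\gamma\le1/2$.

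Proposition \ref{p:fail} shows that the pruning result does not extend to all parameters. The optimal product line need not omit any of the qualities offered under commitment, and it need not be a subset of them.

\paragraph{Scope:} I keep the assumptions under which DS prove their main results, including uniformly distributed types. At parameters not covered by the explicit solutions, I show that no menu is optimal and characterize the optimal allocations, but I do not obtain a formula for them.

\paragraph{Related literature:} The model, the relaxed program, and the pruned menus are due to DS. The dual program combines the ironing of Mussa and Rosen (1978) and Myerson (1981) with the price functions of Dworczak and Martini (2019) and Dworczak and Kolotilin (2024). The reduction to pairs of types, and the description of nested pairs by differential equations, follow Kolotilin, Corrao, and Wolitzky (2025). In these persuasion problems the sender's payoff is given, whereas here it must be found together with the multiplier on truthtelling. Using strong duality to decide when a simple mechanism is optimal follows Daskalakis, Deckelbaum, and Tzamos (2017).

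That later interactions can call for randomization is known in other settings; see Laffont and Tirole (1988), Calzolari and Pavan (2006), and Bhaskar and Roketskiy (2021). Dworczak (2020) studies mechanisms followed by an aftermarket within the class of cutoff mechanisms. I do not restrict the class of mechanisms.

\paragraph{Organization:} Section \ref{s:model} presents the model and Section \ref{s:bench} recalls two benchmarks. Section \ref{s:main} contains the results and Section \ref{s:end} concludes. Proofs are in the appendix.

\section{Model}\label{s:model}

The consumer's type $\theta$ is uniform on $(0,1)$. In period 1, the upstream firm (U-firm) supplies quality $q\ge0$ at cost $cq^2/2$, where $c>0$, and the consumer values it at $\theta q$.\footnote{DS bound quality by a constant that does not bind in their analysis. I omit this bound. All explicit solutions below have bounded quality.} In period 2, the downstream firm (D-firm) sells an indivisible good that costs nothing to produce. The consumer then learns her value for it, which is $v_H$ with probability $\theta$ and $v_L\in(0,v_H)$ otherwise. The U-firm receives a share $\gamma\in[0,1]$ of downstream profits.

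The D-firm observes the period-1 outcome. It is willing to charge $v_L$ if its posterior mean of $\theta$ is at most $\mu=v_L/v_H$, and $v_H$ if that mean is at least $\mu$. The market is premium if $\mu<1/2$ and mass if $\mu>1/2$.

\paragraph{Notation:} Measure types by $t=\theta-\mu\in(-\mu,\nu)$, where $\nu=1-\mu$, and quality by $y=cq$. Let $a=1$ denote the price $v_L$ and $a=0$ the price $v_H$. Put
\[
\ct=cv_H,\qquad D=\ct\nu,\qquad g=\gamma\ct,\qquad \phi_0=2\mu-1,\qquad \phi(t)=\phi_0+2t .
\]
Thus $\phi=2\theta-1$ is the virtual value. Write $s_+=\max\{s,0\}$ and $s_-=\max\{-s,0\}$. Multiply payoffs and the period-1 payment by $c$, and call the scaled payment $x$. The consumer and the U-firm then obtain
\[
\theta(y+Da)-x\qquad\text{and}\qquad x-y^2/2+g(\theta-at).
\]
For the consumer, a low downstream price is equivalent to $D$ units of quality.

\paragraph{Mechanisms:} A mechanism maps each private report to a lottery over public triples $(y,x,a)$, with $x\ge0$ and $\E y^2<\infty$. Truthful reporting must be optimal and give a nonnegative payoff. The D-firm must be willing to follow the price recommendation: $\E[(1-2a)t\mid y,x,a]\ge0$. This is program (L-OPT) of DS, with each announced posterior replaced by the price it induces.

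A mechanism is a \emph{menu} if each type receives a single item $(y,x)$ and the probability of the low price depends only on the item. The \emph{product line} is the support of $y$.

\section{Two benchmarks}\label{s:bench}

\subsection{Product-line design under commitment}

If the U-firm can commit to the downstream terms, type $t$ receives quality $\phi(t)_+$ (DS, Proposition 1). The product line is $[0,1]$, as in the first best.

\subsection{The relaxed program}

For $1/4<\mu<1/2$, define
\[
\beta=4\mu-1,\qquad K=\frac{\beta^2/2+g\mu}{D}.
\]
For $\mu<1/2$, the \emph{premium menu} gives quality $0$ to the types $\theta<\max\{2\mu,1/2\}$ and quality $\phi$ to all others. It is always followed by $v_H$. It solves the relaxed program when $\mu\le1/4$ or $K\le1$. When $K>1$, the relaxed solution is not monotone (DS, Proposition 3).

For $\mu\ge1/2$, define the concave function
\[
H(s)=D\phi_0+(2D-g)s-4s^2+\tfrac12(2s-\phi_0)_+^2,
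\]
and let $d^*$ be the largest $s\in[0,\nu]$ with $H(s)\ge0$. The relaxed solution gives quality $\phi_0$ and price $v_L$ to the types $|t|<d^*$. Every other type receives $\phi(t)_+$ and faces $v_L$ if and only if $t<0$ (DS, Proposition 4). This allocation is monotone if $d^*\ge\min\{D/2,\nu\}$, in which case I call it the \emph{mass menu}.

\section{Product-line design with the monotonicity constraint}\label{s:main}

\subsection{The upstream problem and its dual}

An \emph{outcome} is a pair $(y,a)$. An \emph{allocation} is a law $\pi$ of $(t,y,a)$ with uniform $t$ and $\E y^2<\infty$. Let $Z(t)=\E[y+Da\mid t]$, and consider the program
\begin{align}
\max_\pi\ &J(\pi)=\E\big[\phi(t)(y+Da)-y^2/2-gat\big]\tag{OPT}\label{opt}\\
\text{s.t. }&\E[(1-2a)t\mid y,a]\ge0,\tag{OB}\label{ob}\\
&Z\text{ is nondecreasing.}\tag{MON}\label{mon}
\end{align}

\begin{lemma}\label{l:reduce}
The supremum of the U-firm's profit over all mechanisms equals $g/2$ plus the value of \eqref{opt}. The allocation of any optimal mechanism solves \eqref{opt}.
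\end{lemma}

The lemma needs proof because payments are public, and in general the proof approaches the supremum with random payments. In every explicit solution below, types who share an outcome have the same $Z$. The payments $\tau(t)=\theta Z(t)-\int_{-\mu}^tZ$ then reveal nothing further, and the supremum is attained.

For a function $f$ and types $t<0<t'$, write
\[
\bar f=\frac{t'f(t)-tf(t')}{t'-t}.
\]
This is the mean of $f$ under the belief on $\{t,t'\}$ that makes the D-firm indifferent. Let $V(s)=s_+^2/2+Ds_+$. A \emph{certificate} is a pair $(\psi,P)$ of integrable functions such that, for all types outside a null set,
\begin{align}
&\Lambda(t):=\int_t^\nu(\psi-\phi)\ge0,\tag{C1}\label{c1}\\
&P(t)\ge\psi(t)_+^2/2+\ind\{t<0\}\,(D\psi(t)-gt),\tag{C2}\label{c2}\\
&\bar P\ge V(\bar\psi)\quad\text{whenever }t<0<t'.\tag{C3}\label{c3}
\end{align}
The function $\psi$ is the adjusted virtual value, and $P(t)$ is the shadow price of type $t$. At these prices the firm gains nothing from revealing a type \eqref{c2} or from pooling two types \eqref{c3}. The net gain from assigning $(y,a)$ to type $t$ is
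\[
e_{y,a}(t)=\psi(t)(y+Da)-y^2/2-gat-P(t).
\]

\begin{proposition}[Optimal allocations]\label{p:dual}
For all $(\mu,\gamma,\ct)$, program \eqref{opt} has a solution, and its value is the minimum of $\int P$ over certificates. A feasible allocation is optimal if and only if some certificate satisfies
\begin{equation}\tag{CS}\label{cs}
\int(\psi-\phi)Z=0\qquad\text{and}\qquad\E[e_{y,a}(t)]=0 .
\end{equation}
Such a certificate satisfies \eqref{cs} with every optimal allocation.
\end{proposition}

\begin{corollary}[Two kinds of outcomes]\label{c:kinds}
Under \eqref{cs}, almost every outcome $(y,a)$ is of one of two kinds.
\begin{enumerate}
\item It is received by types of only one sign. For these types $a=\ind\{t<0\}$, $y=\psi(t)_+$, and \eqref{c2} binds.
\item It is received by types of both signs. For almost every pair $t<0<t'$ of them, $y=\bar\psi_+$. Moreover, $\bar\psi\ge0$ if $a=1$, and $\bar\psi\le0$ if $a=0$.
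\end{enumerate}
\end{corollary}

\subsection{When is a menu optimal?}

For $1/4<\mu<1/2$, let $K^*$ be the unique root in $(1,2)$ of
\[
3K^*+2\beta+\beta^4/(K^*)^3=6 .
\]

\begin{proposition}[Optimality of menus]\label{p:menu}
Some menu is an optimal mechanism if and only if one of the following holds:
\begin{enumerate}
\item $\mu\le1/4$;
\item $1/4<\mu<1/2$ and $K\le K^*$;
\item $\mu=1/2$ and $\gamma\le\max\{1/2,\ct/4\}$;
\item $\mu>1/2$ and $H(\min\{D/2,\nu\})\ge0$.
\end{enumerate}
The premium menu is optimal in cases 1 and 2. The mass menu is optimal in case 4, and in case 3 when $\gamma\le1/2$. In the rest of case 3, selling nothing is optimal.
\end{proposition}

When $1<K\le K^*$, the relaxed program predicts price discrimination, but preventing it is in fact optimal. For example, with $\gamma=0$ and $\mu=0.4$, the condition $K\le1$ requires $\ct\ge0.3$, whereas the exact threshold is about $0.189$.

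In a mass market, a natural way to restore monotonicity is to widen the pool or to bunch the types just above it. Case 4 shows that no such repair, and no other menu, is ever optimal.

\subsection{Premium markets: free lotteries at the low end}

Given $k>0$ and $\zeta\ge0$, define
\begin{equation}\label{psi0}
t_0=\frac{2\zeta}{k^2},\qquad
\psi^0(t)=\begin{cases}kt&t\le t_0\\ \sqrt{2\zeta t}&t>t_0\end{cases},\qquad
T=\max\{t\in[0,\nu]:\psi^0(t)\ge\phi(t)\}.
\end{equation}
The next mechanism has $\zeta=kD-g$ and two constants, $k$ and $z$, that solve
\begin{align}
&\int_{-\mu}^T(\psi^0-\phi)=0,\label{eqk}\\
&\Big(1-\frac zD\Big)\frac{\mu^2-t_0^2}{2}=\int_{t_0}^Tt\Big(1-\frac z{\sqrt{2\zeta t}}\Big)dt.\label{eqz}
\end{align}
The first equation involves only $k$, and the second is linear in $z$.

\begin{proposition}[Free lotteries]\label{p:lottery}
Suppose that $1/4<\mu<1/2$, $K>K^*$, and $4\gamma\mu^2\le1-\mu$. Then \eqref{eqk} and \eqref{eqz} have a solution with $1/(2\mu^2)<k<K/\mu$, $0<z<D$, and $0<t_0<T<\mu$. The unique optimal allocation is as follows.
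\begin{enumerate}
\item \textbf{Product line:} Types $t<t_0$ receive quality $0$. Types $t\in(t_0,T)$ receive quality $\sqrt{2\zeta t}$ with probability $z/\sqrt{2\zeta t}$, and $0$ otherwise. Types $t>T$ receive $\phi(t)$.
\item \textbf{Period-2 pricing:} Types $t<t_0$ face $v_L$ with probability $z/D$. In every other event the price is $v_H$.
\end{enumerate}
Types below $T$ pay nothing in period 1.
\end{proposition}

All the lotteries have $Z=z$, so the consumer is willing to sort herself among them. Those who lose are pooled, and \eqref{eqz} makes the D-firm just willing to charge them $v_H$. Discounts remove low types from this pool. Fewer high types are then needed in it, and the firm can sell its commitment qualities to the types in $(T,\mu)$, whom the premium menu excludes.

\begin{corollary}[Explicit solution]\label{c:range}
Propositions \ref{p:menu} and \ref{p:lottery} give an optimal mechanism for every $\ct>0$ in each of the following cases: (i) $\gamma\le\sqrt2-1$; (ii) $\gamma\le1/2$ and $\mu\le1/2$; (iii) $\mu\le(\sqrt{17}-1)/8\approx0.39$.
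\end{corollary}

\subsection{Product lines without pruning}

The product line in Proposition \ref{p:lottery} is $\{0\}\cup[kt_0,1]$, so it is still pruned. This can change when the U-firm has a large stake downstream. Let
\[
z^\circ=\frac{4\mu-1}{4\mu^2},\qquad y^\circ=2-\frac{4\gamma\mu^2}{1-\mu}.
\]

\begin{proposition}[Failure of pruning]\label{p:fail}\leavevmode
\begin{enumerate}
\item \textbf{Qualities above the first best:} Let $\gamma=1$, $(\mu/\nu)^2=0.9813$, and $D=24/13$, so that $\mu\approx0.498$ and $\ct\approx3.7$. The optimal allocation is unique, and its product line is $\{0\}\cup[6/5,4/3]$.
\item \textbf{A complete product line:} Let $1/4<\mu<1/2$ and $y^\circ<(z^\circ)^2/(2+z^\circ)$, as holds for $\gamma=1$ and $\mu=0.48$. For all sufficiently small $\ct$, the optimal allocation is unique, induces price discrimination, and has product line $[0,1]$.
\end{enumerate}
\end{proposition}

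In part 1 the U-firm collects no payments and uses its goods only to generate data. For a given $Z$, a larger prize is won less often, which leaves more high types in the pool of losers.

In part 2 each low quality is shared by one low and one high type, in proportions that sustain the price $v_L$. These shared qualities fill the gap below $kt_0$. Thus the finding that price discrimination requires a product line gap (DS, Proposition 2) is specific to menus.

\section{Concluding remarks}\label{s:end}

A firm can make purchases less informative by removing products or by assigning them at random. The relaxed program needs only the first instrument. Proposition \ref{p:menu} identifies exactly when truthtelling takes the firm beyond menus, and Proposition \ref{p:fail} shows that the second instrument can then displace the first.

Two questions remain open. One is a formula for the optimum at the remaining parameters, all of which have $\gamma>\sqrt2-1$ and $\mu>0.39$. The other is the case in which the probability of $v_H$ is nonlinear in $\theta$. There quality and discounts are no longer perfect substitutes, and truthtelling does not reduce to \eqref{mon}.

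\appendix
\section{Omitted proofs}

Statements about types hold outside a null set, and one-sided limits are taken along the remaining types.

\subsection{Proofs of Section 4.1}

\begin{proof}[Proof of Lemma \ref{l:reduce}]
The allocation of a mechanism satisfies \eqref{ob}. By the usual envelope argument, truthtelling implies \eqref{mon}, and the expected payment is $\E[\phi Z]$ less the lowest type's rent. Profit is therefore at most $g/2+J(\pi)$.

Conversely, let $\pi$ be feasible, so that $\tau\ge0$. Let $\pi_0$ assign $(0,1)$ to $t\le0$ and $(D,0)$ to $t>0$. It is feasible, with $Z\equiv D$. With probability $1-\varepsilon$, use $\pi$ and charge nothing. With probability $\varepsilon$, use $\pi_0$ and charge $(1-\varepsilon)\tau(t)/\varepsilon$. Each branch is obedient given the payment, hence so is the mixture. Type $t$ obtains $(1-\varepsilon)Z(t)+\varepsilon D$ and pays $(1-\varepsilon)\tau(t)$ on average, so truthtelling and participation hold. Profit is $g/2+(1-\varepsilon)J(\pi)+\varepsilon J(\pi_0)$. Let $\varepsilon\to0$.
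\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dual}]
\emph{Step 1: Weak duality.} Condition \eqref{c2} says that, for every $y$, $e_{y,1}\le0$ on $t<0$ and $e_{y,0}\le0$ on $t>0$. Because $V(s)=\max_{y,a}\{s(y+Da)-y^2/2\}$, condition \eqref{c3} says that $\bar e_{y,a}\le0$ for every outcome. Equivalently, $e_{y,a}(t')/t'\le e_{y,a}(t)/t$ for $t<0<t'$. Hence each outcome has a \emph{multiplier} $n(y,a)\ge0$ with
\begin{equation}\label{mult}
e_{y,a}(t)\le(2a-1)\,n(y,a)\,t\quad\text{for all }t.
\end{equation}
For instance, take $n(y,1)=\inf_{t<0}e_{y,1}(t)/t$ and $n(y,0)=\inf_{t>0}(-e_{y,0}(t)/t)$.

Let $\pi$ be feasible. We have $Z\in L^2$, and $\psi_+\in L^2$ by \eqref{c2}. So $(\psi-\phi)_+Z$ is integrable, and Fubini's theorem gives
\[
\int(\psi-\phi)Z=Z(-\mu+)\Lambda(-\mu)+\int\Lambda\,dZ\ge0 .
\]
By \eqref{mult} and \eqref{ob}, $\E[e_{y,a}(t)\mid y,a]\le0$. Therefore
\[
\int P-J(\pi)=\int(\psi-\phi)Z-\E[e_{y,a}(t)]\ge0,
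\]
with equality exactly under \eqref{cs}. For any choice of multipliers, \eqref{cs} thus implies:
\begin{itemize}
\item[(S1)] $\Lambda$ vanishes at every type that is not interior to a level set of $Z$. Also $\Lambda(-\mu)=0$ if $Z(-\mu+)>0$.
\item[(S2)] For almost every outcome, \eqref{mult} binds for the types who receive it, and $n(y,a)\,\E[t\mid y,a]=0$.
\end{itemize}
For a mechanism, the same argument gives (S2) conditional on $(y,x,a)$.

\emph{Step 2: Existence of a solution.} This step is a minimax argument in the manner of Fan (1953). Let $\mathcal O$ be the set of laws on $[-\mu,\nu]\times[0,\infty)\times\{0,1\}$ that satisfy \eqref{ob} and $\E y^2<\infty$, with any marginal for $t$. Let $\mathcal C$ be the set of continuous pairs $(\psi,P)$ on $[-\mu,\nu]$ that satisfy \eqref{c1}. Both sets are convex. Define
\[
L(\pi;\psi,P)=\int P+\E_\pi[e_{y,a}(t)],\qquad v=\inf_{\mathcal C}\sup_{\mathcal O}L .
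\]
Then $v\ge J(\pi_0)$, and the pair $(\phi,0)$ shows that $v<\infty$.

For a pair in $\mathcal C$, the function $e$ is continuous and at most a constant minus $y^2/4$. Constraint \eqref{ob} says that $\E[(1-2a)t\,f(y,a)]\ge0$ for all bounded continuous $f\ge0$, so it is preserved by weak limits. Hence the sets
\[
\{\pi\in\mathcal O:L(\pi;\psi,P)\ge v-\varepsilon\},\qquad(\psi,P)\in\mathcal C,\ \varepsilon>0,
\]
are tight and closed, and so weakly compact.

Any finitely many of these sets intersect. Otherwise, for some $\varepsilon>0$, the convex set $\{(L(\pi;\psi_i,P_i))_i:\pi\in\mathcal O\}$ would miss the orthant in which all coordinates exceed $v-\varepsilon$. A separating hyperplane would then give a convex combination of the pairs with $\sup_{\mathcal O}L\le v-\varepsilon$, contradicting the definition of $v$.

Thus some $\pi\in\mathcal O$ has $L(\pi;\cdot)\ge v$ on all of $\mathcal C$. Since any continuous function can be added to $P$, the type is uniform under $\pi$. Take $\psi=\phi-\lambda f'$, with $f\ge0$ smooth and compactly supported in $(-\mu,\nu)$, and let $\lambda\to\infty$. This gives $\int f'Z\le0$, which is \eqref{mon}. Taking $(\psi,P)=(\phi,0)$ gives $J(\pi)\ge v$.

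\emph{Step 3: Dual attainment.} It remains to find a certificate with $\int P\le v$. Take a minimizing sequence $(\psi_j,P_j)$ in $\mathcal C$. Adding a constant to $P_j$ leaves $L$ unchanged, so assume that $\sup_{\mathcal O}\E[e]=0$. Then $\int P_j\to v$. Testing against one-point laws and mean-zero two-point laws shows that each pair is a certificate.

By \eqref{c1} and $\int\phi=0$, we have $\int(\psi_j)_-\le\int(\psi_j)_+$. By \eqref{c2}, $P_j\ge(\psi_j)_+^2/2-D(\psi_j)_-$. It follows that $(\psi_j)_+$ is bounded in $L^2$, and that $\psi_j$ and $P_j$ are bounded in $L^1$. Moreover, $P_j\ge0$ on $t>0$. For $t<0$, \eqref{c3} gives $t'P_j(t)\ge tP_j(t')$, and integrating over $t'$ gives $P_j(t)\ge-2\|P_j\|_1/\nu^2$. So the $P_j$ are uniformly bounded below.

The theorem of Koml\'os (1967) states that a sequence bounded in $L^1$ has a subsequence such that the Ces\`aro means of all its further subsequences converge almost everywhere to one integrable function.\footnote{Beiglb\"ock and Schachermayer (2011) use convex combinations in a similar way to obtain dual attainment in optimal transport.} Apply it to $\psi_j$ and then to $P_j$, and call the limits $\psi$ and $P$. Certificates form a convex set, so the means are certificates. Conditions \eqref{c2} and \eqref{c3} pass to the limit, and Fatou's lemma gives $\int P\le v$. The positive parts of the means of $\psi_j$ are bounded in $L^2$, so they converge in $L^1$. Fatou's lemma applied to the negative parts then gives \eqref{c1}. With Step 1, all the claims follow.
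\end{proof}

\begin{proof}[Proof of Corollary \ref{c:kinds}]
In the first case, \eqref{ob} determines $a$. The conditional mean of $t$ is nonzero, so (S2) gives $n=0$ and $e_{y,a}(t)=0$. By \eqref{c2}, $y$ maximizes $e_{\cdot,a}(t)$, so $y=\psi(t)_+$. In the second case, (S2) gives $\bar e_{y,a}=0$. By \eqref{c3}, $(y,a)$ maximizes $\bar\psi\,(y+Da)-y^2/2$. For a mechanism, both arguments also apply conditional on $(y,x,a)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:menu}}

\begin{lemma}\label{l:cert}
Let $\mu\le1/2$, $k\ge2$, and $0\le\zeta\le kD-g$. Define $\psi^0$ and $T$ by \eqref{psi0}, and suppose that \eqref{eqk} holds. Then
\[
(\psi,P)=(\psi^0,\zeta t)\ \text{ for }t\le T,\qquad(\psi,P)=(\phi,\phi^2/2)\ \text{ for }t>T
\]
is a certificate, with $\psi\le kt$ and $P\ge\zeta t$ everywhere. If $\mu<1/2$, then $\Lambda>0$ on $(-\mu,T)$.
\end{lemma}

\begin{proof}
The function $\psi^0-\phi$ is concave. It is nonnegative on $[0,T]$, and positive on $[0,T)$ if $\mu<1/2$. On $(-\mu,T)$ it can therefore change sign only from negative to positive. With \eqref{eqk}, this proves the claims about $\Lambda$.

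Since $\phi\le kt$ for $t\ge0$, we have $\psi\le kt$. For the same reason, $t>T$ implies $t>t_0$ and $\phi(t)>\sqrt{2\zeta t}$, so $P\ge\zeta t$. Hence $\bar\psi\le0\le\bar P$, which gives \eqref{c3}. Condition \eqref{c2} reduces to $\zeta\le kD-g$ for $t<0$. It reduces to $t\le t_0$ on $(0,t_0]$, and it binds above $t_0$.
\end{proof}

Two calculations are used in both directions of the proof. First, for $1/4<\mu<1/2$, let $\Phi(r)=\int_0^1(rs-\beta\sqrt s)_+ds$. This function is zero for $r\le\beta$. For $r\ge\beta$ it is strictly increasing and equals $r/2-2\beta/3+\beta^4/(6r^3)$. Thus $\Phi(K^*)=1-\beta$. If $\zeta=\beta^2/(2\mu)$, then $(\zeta+g)/D=K/\mu$ and
\begin{equation}\label{Phi}
\int_{-\mu}^\mu(\psi^0-\phi)=\mu\big(1-\beta-\Phi(k\mu)\big).
\end{equation}
Second, for $\mu\ge1/2$, define the convex functions $r_-=\phi_+^2/2+D\phi-gt$ and $r_+=\phi^2/2$. Then $r_-(0)=V(\phi_0)$ and
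\begin{equation}\label{Hid}
H(s)=2V(\phi_0)-r_-(-s)-r_+(s).
\end{equation}

\paragraph{Sufficiency.} Apply Lemma \ref{l:cert} with the following constants.
\begin{itemize}
\item In case 1, take $\zeta=0$ and $k=1/(2\mu^2)$. Then $T=1/2-\mu$.
\item In case 2, take $\zeta=\beta^2/(2\mu)$ and $k=K^*/\mu$. Then $T=\mu$, the inequality $\zeta\le kD-g$ is $K\le K^*$, and \eqref{eqk} follows from \eqref{Phi}.
\item In case 3 with $1/2<\gamma\le\ct/4$, we have $g=2\gamma D$ and $D\ge2\gamma>1$. Take $k=2D$ and $\zeta=2D^2-g\ge D^2$. Then $t_0\ge T=\nu$.
\end{itemize}
In each case \eqref{eqk} holds. The stated menu assigns $(0,0)$ below $T$ and $(\phi,0)$ above $T$. It is feasible, and $J=\int_T^\nu\phi^2/2=\int P$.

Now consider case 4, or case 3 with $\gamma\le1/2$. In the latter, $H(0)=0$ and $H(D/2)=D(D-g)/2\ge0$. In both, therefore, $d^*\ge\min\{D/2,\nu\}$ and the mass menu is feasible. I verify it with the price function of DS. Let $\ell$ be the affine function that agrees with $r_-$ at $-d^*$ and at $0$. Put $\psi=\phi$. Let $P=\ell$ on $(-d^*,d^*)$, $P=r_-$ to the left, and $P=r_+$ to the right.

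We have $\ell(0)\ge r_+(0)$. By \eqref{Hid}, $\ell(d^*)-r_+(d^*)=H(d^*)\ge0$, with equality if $d^*<\nu$. Convexity of $r_\pm$ now gives \eqref{c2} and $P\ge\ell$. Hence $\bar P\ge\ell(0)=V(\bar\psi)$, which is \eqref{c3}. Along the menu, $e$ is linear in $t$ on the pool and zero elsewhere, so \eqref{cs} holds.

\paragraph{Necessity.} Take an optimal menu and, by Lemma \ref{l:reduce} and Proposition \ref{p:dual}, a certificate that satisfies \eqref{cs}. Put $\xi=\psi-\phi$. If an item is followed by the low price with probability $\alpha$, then $Z=y+D\alpha$ for all types who choose it. So each item is chosen within one level set of $Z$, and these level sets are intervals. If one of them contains $0$ in its interior, call that interior $I=(l,h)$.

\emph{Step 1: Outside $I$, $y=\phi_+$ and $a=\ind\{t<0\}$.} Items chosen outside $I$ are of the first kind in Corollary \ref{c:kinds}. Thus $a=\ind\{t<0\}$, $y=\psi_+$, and \eqref{c2} binds. On the set of types not interior to a level set, $\Lambda=0$ by (S1), so $\psi=\phi$ almost everywhere.

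Let $(b,b')\neq I$ be the interior of another level set. Quality is constant on it, and $\Lambda(b')=0$. If $y>0$, then $\Lambda(b)=0$ and $\xi=y-\phi$ is strictly decreasing. This makes $\Lambda$ negative on $(b,b')$, a contradiction. So $y=0$ and $\psi\le0$ there. Then $\Lambda\ge0$ forces $\phi(b')\le0$, and again $y=\phi_+$.

It follows that $I$ exists, for otherwise $Z$ would fall by $D$ at $0$. Let $z$ be the value of $Z$ on $I$.

\emph{Step 2: The case $z=0$.} Here $l=-\mu$, all types in $I$ receive $(0,0)$, and obedience gives $h\ge\mu$. So $\mu\le1/2$. Let $\zeta=n(0,0)$. Then $P\ge\zeta t$, with equality on $I$. Since $\Lambda\ge0=\Lambda(h)$, there are types $t\uparrow h$ with $\psi\ge\phi$. Hence \eqref{c2} gives $\zeta h\ge\phi(h)_+^2/2$.

If $h>\mu$, then $\zeta=0$ by (S2). So $\phi(h)\le0$, which implies $\mu<1/4$. If $\mu=1/2$, nothing is sold and $J=0$. The menu that assigns $(0,1)$ to every type is then also optimal, and it is covered by Step 4. This leaves $1/4<\mu<1/2$ and $h=\mu$.

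To the right of $\mu$ we have $\phi^2/2=P\ge\zeta t$. Together with the bound above, this gives $\zeta=\beta^2/(2\mu)$. By \eqref{c2}, $\psi\le\sqrt{2\zeta t}$ on $(0,\mu)$, and
\[
k:=\inf_{t<0}\psi(t)/t\ge(\zeta+g)/D=K/\mu .
\]
For pairs in $I$ we have $\bar P=0$, so \eqref{c3} gives $\bar\psi\le0$. Thus $\psi\le kt$ on $I$, and so $\psi\le\psi^0$ on $I$. Now $\Lambda(-\mu)\ge0=\Lambda(\mu)$ and \eqref{Phi} yield $\Phi(K)\le\Phi(k\mu)\le1-\beta$. Hence $K\le K^*$.

\emph{Step 3: The items chosen in $I$ when $z>0$.} By Corollary \ref{c:kinds}, almost every item has $\alpha=1$, or has $y=0$, or has $\alpha=0$ and is chosen only by positive types. Types in $I$ make the same payment, so at most two items are chosen there.
\begin{itemize}
\item Item $A$ has quality $y_0=(z-D)_+$ and $\alpha=\min\{1,z/D\}$.
\item Item $B$ has quality $z$ and $\alpha=0$. Its types satisfy $t>0$, $\psi=z$, and $P=z^2/2$.
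\end{itemize}
Averaging \eqref{mult} over the outcomes of $A$ gives a constant $\kappa$ such that
\begin{equation}\label{itemA}
P(t)\ge z\psi(t)-y_0^2/2-\kappa t\quad\text{for all }t,\text{ with equality on }A.
\end{equation}
For $t>0$ we also have $P\ge\psi_+^2/2\ge z\psi-z^2/2$, with equality on $B$. Put $\delta=(z^2-y_0^2)/2>0$. Positive types who choose $A$ satisfy $\kappa t\le\delta$, and those who choose $B$ satisfy $\kappa t\ge\delta$. So $A$ is chosen on $(l,d)$ and $B$ on $(d,h)$, for some $d\in(0,h]$, and $\kappa d=\delta$ if $d<h$.

Item $A$ is chosen by types of both signs and has $\alpha>0$. Corollary \ref{c:kinds} gives $\bar\psi=y_0$ for its pairs. With \eqref{itemA}, this implies that for some constants $\sigma$ and $\rho$,
\[
\psi=y_0+\sigma t\quad\text{and}\quad P=V(y_0)+\rho t\qquad\text{on }(l,d).
\]
If $d<h$, then $z\psi(d-)-z^2/2=P(d-)\ge\psi(d-)_+^2/2$. This forces $\psi(d-)=z$ and $P(d-)=z^2/2$.

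Thus $\xi$ is continuous on $I$, with slope $\sigma-2$ on $(l,d)$ and slope $-2$ on $(d,h)$. Since $\Lambda\ge0=\Lambda(l)=\Lambda(h)$, we have $\xi(l+)\le0\le\xi(h-)$, and therefore
\begin{equation}\label{facts}
\int_I\xi=0,\qquad\xi\ge0\text{ on }[d,h],\qquad\sigma\ge2 .
\end{equation}

\emph{Step 4: The case $0<z\le D$.} Here $y_0=0$. Also $l=-\mu$, because types below $l$ would have $Z\ge D$. Condition \eqref{c3} gives $P\ge\rho t$ for all $t>0$. If $d<h$, this contradicts $P=z^2/2=\rho d$ on $(d,h)$. So $d=h$. Condition \eqref{c2} gives $\rho\le\sigma D-g$ on the negative types, and $\rho\ge\sigma^2h/2$ on the positive ones.

Suppose that $h<\nu$. Then $\phi(h)\ge z>0$ and $\phi(h)^2/2=P(h+)\ge\rho h\ge\sigma^2h^2/2$, so $\xi(h-)\le0$. By \eqref{facts}, $\xi\equiv0$ on $I$. Thus $\mu=1/2$ and $\sigma=2$. The mean of $t$ on $I$ is negative, so $\alpha=1$ and $z=D$. Hence $D\le\phi(h)=2h\le\rho\le2D-g$, which says that $\gamma\le1/2$.

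Suppose that $h=\nu$. Then $0=\int\xi=\sigma(1/2-\mu)$, so $\mu=1/2$. Also $2\gamma D=g\le\sigma D-\sigma^2/4$, where $\sigma\ge2$. The right side is at most $D^2$, which gives $\gamma\le D/2=\ct/4$. In either event, case 3 holds.

\emph{Step 5: The case $z>D$.} Here $y_0>0$. If obedience were slack for $A$, then $n(y_0,1)=0$. Conditions (S2) and \eqref{c2} would give $\psi=y_0$ on $(l,0)$, contradicting $\sigma\ge2$. So $l=-d$. By \eqref{facts}, $0\ge\int_{-d}^d\xi=2d(y_0-\phi_0)$. Hence $\mu>1/2$ and $l\ge-\nu>-\mu$.

Let $S(r)=ry_0-y_0^2/2-r_+^2/2$, which is strictly increasing on $r\le y_0$. To the left of $l$, \eqref{c2} binds, and \eqref{itemA} gives $S(\psi(t))\le(\kappa-g)t$. On $(l,0)$, \eqref{itemA} binds, and \eqref{c2} gives the reverse inequality. Since $\Lambda\ge0=\Lambda(l)$, there are types $t\uparrow l$ with $\psi(t)\ge\phi(t)$. These types also have $\psi(t)\le y_0$, by Step 1 and \eqref{mon}. Therefore
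\[
S(\phi(l))\le(\kappa-g)l\le S(\psi(l+)).
\]
But $\psi(l+)\le\phi(l)\le y_0$, so both inequalities are equalities. Thus $\xi(l+)=0$, and \eqref{c2} binds at $l+$.

By \eqref{facts}, $\xi\equiv0$ on $I$, so $d=h$ and $y_0=\phi_0$. The function $P$ is affine on $(-d,d)$, with $P(0)=V(\phi_0)$, $P(-d+)=r_-(-d)$, and $P(d-)\ge r_+(d)$. By \eqref{Hid}, $H(d)\ge0$. Finally, either $d=\nu$, or \eqref{mon} gives $\phi(d)\ge\phi_0+D$, that is, $d\ge D/2$. Since $H$ is concave and $H(0)>0$, case 4 holds.\qed

\subsection{Proofs of Section 4.3}

\begin{lemma}\label{l:lottery}
Let $\mu<1/2$, $k\ge2$, and $\zeta=kD-g>0$. Suppose that \eqref{eqk} and \eqref{eqz} hold, with $t_0<\min\{\mu,T\}$, $T\ne\mu$, and $0<z\le\min\{D,kt_0\}$. Then the allocation described in Proposition \ref{p:lottery} is the unique solution to \eqref{opt}.
\end{lemma}

\begin{proof}
The bound on $z$ makes the lotteries well defined. We have $Z=z$ below $T$ and $Z=\phi>kt_0\ge z$ above $T$, so \eqref{mon} holds. Obedience holds for $(0,1)$ because $t_0<\mu$, and it binds for $(0,0)$ by \eqref{eqz}. Positive qualities go only to positive types.

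Use the certificate in Lemma \ref{l:cert}. Equation \eqref{eqk} gives $\int(\psi-\phi)Z=0$. Along the allocation, $e=0$, except that $e_{0,0}=-\zeta t$, which has conditional mean zero. So \eqref{cs} holds.

Now take any solution. Since $\psi\le kt$, Corollary \ref{c:kinds} implies that a positive quality goes only to types $t\ge t_0$, equals $\psi(t)$, and is followed by $v_H$. We have $e_{0,1}\le0$, strictly so above $t_0$. By (S2) with $n(0,1)=0$, the outcome $(0,1)$ goes only to types $t\le t_0$. By (S2) with $n(0,0)=\zeta>0$, the outcome $(0,0)$ goes only to types $t\le T$, and its obedience constraint binds. By (S1), $Z$ is constant on $(-\mu,T)$. The solution therefore has the stated form, with a constant that solves \eqref{eqz}. That equation is affine in $z$ and fails at $z=0$ because $T\ne\mu$. So it has only one root.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lottery}]
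For $k>g/D$ and $\zeta=kD-g$, the left side of \eqref{eqk} is the continuous function
\[
W(k)=\int_{-\mu}^0(kt-\phi)+\int_0^\nu(\psi^0-\phi)_+>-\frac{k\mu^2}2+\int\phi_-=\frac14-\frac{k\mu^2}2 .
\]
Let $\underline k=1/(2\mu^2)>2$. The assumption $4\gamma\mu^2\le\nu$ says that $\underline kD\ge2g$. So $\underline k>g/D$, and $W>0$ on $(g/D,\underline k]$. At $k=K/\mu$ we have $\zeta=\beta^2/(2\mu)$ and $T=\mu$. There $W<0$, by \eqref{Phi} and $K>K^*$. Hence $W$ has a root $k\in(\underline k,K/\mu)$.

At this root, $\sqrt{2\zeta\mu}<\beta=\phi(\mu)$, so $T<\mu$. Then $\psi^0(T)=\phi(T)<kT$, so $t_0<T$. Moreover, $kt_0=2D-2g/k\ge D$. The right side of \eqref{eqz} minus the left side equals $(T^2-\mu^2)/2<0$ at $z=0$, and is positive at $z=D$. So \eqref{eqz} has a root in $(0,D)$, and Lemma \ref{l:lottery} applies. Since $Z$ is constant below $T$, $\tau=0$ there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:range}]
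In all three cases, $\mu<1/2$ implies $4\gamma\mu^2\le1-\mu$, and $\mu=1/2$ implies $\gamma\le1/2$. It remains to show that $H(s)\ge0$ at $s=\min\{D/2,\nu\}$ when $\mu>1/2$ and $\gamma\le\sqrt2-1$.

Substitute $g=\gamma D/\nu$ in $H(s)$. The coefficient of $D$ is $\phi_0+2s-\gamma s/\nu$, which is nonnegative because $\phi_0+2\nu=1$ and $s\le\nu$. Using $D\ge2s$ gives
\[
\frac{H(s)}{2s^2}\ge f(s)-\frac\gamma\nu,\qquad f(s)=\frac{4s\phi_0+(2s-\phi_0)_+^2}{4s^2}.
\]
The function $f$ is decreasing, so it suffices that $\gamma\le\nu f(\nu)$. If $2\nu\le\phi_0$, then $\nu f(\nu)=\phi_0\ge1/2$. Otherwise, $\nu f(\nu)=2\nu-1+1/(4\nu)\ge\sqrt2-1$.
\end{proof}

\subsection{Proof of Proposition \ref{p:fail}}

\paragraph{Part 1.} Take $t_0=0.81\nu$, $k=1.2/t_0>2$, and $\zeta=k^2t_0/2=0.72/t_0$. Since $g=D/\nu$, the equation $\zeta=kD-g$ reads $0.72=0.39D$, which holds. On $[t_0,\nu]$, the function $\psi^0$ rises from $6/5$ to $4/3$. Hence $T=\nu$ and $t_0<\mu<T$. We have
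\[
\frac{\mu^2-t_0^2}2=0.1626\,\nu^2,\qquad\int_{t_0}^\nu\psi^0=\frac23(0.9-0.6561)k\nu^2=0.1626\,k\nu^2 .
\]
So $\int\psi^0=0=\int\phi$, which is \eqref{eqk}. Using $t/\psi^0=\psi^0/(2\zeta)$ on $[t_0,\nu]$, equation \eqref{eqz} becomes
\[
0.1626\Big(\frac56-\frac{13}{24}\Big)z=\frac{1-0.9813}2 .
\]
Thus $z\approx0.197<\min\{D,kt_0\}$, and Lemma \ref{l:lottery} applies.

\paragraph{Part 2.} Fix $\mu$ and $\gamma$, so that $\ct\to0$ means $D\to0$. The hypotheses give $\gamma>0$ and $0<y^\circ<z^\circ<1$. Let $(k,\hat z,u_0)$ range over a small closed neighborhood of $(1/(2\mu^2),z^\circ,\mu)$, chosen independently of $D$. Put
\[
z=D\hat z,\qquad\zeta=kD-g,\qquad t_0=2\zeta/k^2 .
\]
The ratio $kt_0/D=2-2\gamma/(\nu k)$ equals $y^\circ$ at the center of the neighborhood. We may therefore assume that $k>2$ and $0<kt_0<z<D$.

\emph{Step 1: Nested pairs.} Quality $y$ will be shared by the types $-u(y)$ and $w(y)$. Define $(u,w,\sigma)$, starting from $(u_0,t_0,k)$ at $y=0$, by
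\begin{equation}\label{ode}
\sigma'=\frac{1-m}{u+mw},\quad
w'=\frac{w(D-\chi)(1+\sigma'w)}{N},\quad
u'=\frac{(z-y-\chi)(y+D)w^2(1+\sigma'w)}{zuN},
\end{equation}
where
\[
\chi=\sigma w,\qquad N=\chi^2/2+Dy,\qquad m=\frac{V(y)(z-y-\chi)w^2}{zu^2N}.
\]
Stop at the first point $y_1$ at which $y+\chi=z$.

In the variables $\hat y=y/D$ and $\hat w=w/D$, the system extends smoothly to $D=0$, and $m=O(D^2)$. At $D=0$, both $\sigma$ and $u$ are constant, and $\hat\chi=\sigma\hat w$ solves $d\hat\chi/d\hat y=\hat\chi(1-\hat\chi)/(\hat\chi^2/2+\hat y)$. The solution is
\begin{equation}\label{limit}
\hat y=\frac{\hat\chi\,(\hat\chi-\hat\chi(0))}{2(1-\hat\chi)} .
\end{equation}
Along it, $\hat y+\hat\chi$ rises with slope at least one until it reaches $\hat z<1$. Hence, for small $D$, the solution of \eqref{ode} exists up to $y_1$. The rescaled solution and $y_1/D$ are continuous in $(k,\hat z,u_0,D)$. Also $\sigma'$, $w'$, and $u'$ are positive on $[0,y_1)$.

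Extend $\sigma$ as a constant beyond $y_1$. Put $\kappa(y)=g+\int_0^y\sigma$ and $\rho=\sigma\cdot(y+D)-\kappa$. Then $\rho(0)=\zeta$ and $\rho'=(y+D)\sigma'\ge0$. On $[0,y_1]$,
\begin{equation}\label{indiff}
V(y)=(\rho-\zeta)u,\qquad V(y)+\rho w=(y+\chi)^2/2 .
\end{equation}
To see this, let $E_1$ and $E_2$ be the left sides minus the right sides. Both vanish at $0$. System \eqref{ode} implies $(y+D)(1-\sigma'u)=Vu'/u$ and $(D-\chi)(1+\sigma'w)=Nw'/w$. Differentiating then gives $E_1'=E_1u'/u$ and $E_2'=E_2w'/w$, so both vanish identically.

\emph{Step 2: The allocation.} Let $w_1=w(y_1)$ and $t_2=z^2/(2\zeta)$. Let $T$ solve $\sqrt{2\zeta T}=\phi(T)$. By \eqref{indiff}, $w_1<t_2$. As $D\to0$, we have $t_2=O(D)$ and $T\to1/2-\mu$. Assign outcomes as follows.
\[
\begin{array}{llll}
\text{Type}&\text{First outcome}&\text{Its probability}&\text{Other outcome}\\\hline
-u(y)&(y,1)&z/(y+D)&(0,0)\\
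(-u_0,t_0)&(0,1)&z/D&(0,0)\\
w(y)&(y,1)&(z-y-\chi)/(D-\chi)&(y+\chi,0)\\
(w_1,t_2)&(z,0)&1&\\
(t_2,T)&(\sqrt{2\zeta t},0)&z/\sqrt{2\zeta t}&(0,0)\\
(T,\nu)&(\phi(t),0)&1&
\end{array}
\]
Define $\psi(-u(y))=y-\sigma u$ and $\psi(w(y))=y+\sigma w$. Let $\psi=kt$ on $[-u_0,t_0]$, and $\psi=\max\{z,\sqrt{2\zeta t},\phi\}$ above $w_1$. Let $P=\zeta t$ below $t_0$ and $P=\psi^2/2$ above $t_0$.

Choose $(k,\hat z,u_0)$ so that the following three quantities vanish:
\[
u(y_1)-\mu,\qquad\int_{-u(y_1)}^T(\psi-\phi),\qquad\int_{-u(y_1)}^Tt\Pr\big((0,0)\mid t\big)\,dt .
\]
They are continuous in $(k,\hat z,u_0)$. As $D\to0$, they converge uniformly to
\[
u_0-\mu,\qquad-\frac{ku_0^2}2-\int_{-u_0}^{1/2-\mu}\phi,\qquad\frac{(1/2-\mu)^2-(1-\hat z)u_0^2}2 .
\]
The limit map vanishes at the center of the neighborhood. Its Jacobian there, with respect to $(u_0,k,\hat z)$, is triangular and nonsingular. By the stability of Brouwer degree, the three quantities have a common zero for all small $D$, and it can be chosen to converge to the center.

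The resulting allocation is feasible. We have $Z=z$ below $T$, and $Z=\phi>z$ above $T$. Obedience binds for $(0,0)$ by construction, and holds for $(0,1)$ because $t_0<u_0$. It binds for $(y,1)$ with $y>0$, because \eqref{ode} gives
\[
\frac z{y+D}\,uu'=\frac{z-y-\chi}{D-\chi}\,ww' .
\]
The remaining outcomes have $a=0$ and go only to positive types.

\emph{Step 3: Optimality.} The function $\psi-\phi$ is positive on $[0,T)$ and increasing on $[-u_0,0]$. For small $D$ it is negative on $(-\mu,-u_0]$, where it tends to $1-1/(2\mu)$. Thus $\Lambda>0$ on $(-\mu,T)$, and \eqref{c1} holds. By \eqref{indiff}, $P\ge\zeta t$, strictly so on $(t_0,t_2)$ and above $T$.

I claim that
\[
G(t,y):=\psi(t)(y+D)-y^2/2-\kappa(y)t-P(t)\le0\qquad\text{for all }y\ge0,
\]
with equality exactly when the table lists $(y,1)$ for type $t$. There are three ranges of types.

For $t<0$, the derivative of $G/(y+D)$ in $y$ has the sign of $(\rho(y)-\zeta)|t|-V(y)$. By \eqref{indiff}, this is the sign of $|t|-u(y)$ on $(0,y_1]$, and it is negative beyond $y_1$. The unique maximizer is therefore the listed quality. There $G=0$, by \eqref{indiff} and $\rho(0)=\zeta$.

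For $0<t\le w_1$, the derivative $\partial_yG=\psi(t)-y-\sigma(y)t$ is strictly decreasing and vanishes at the listed quality. Again $G=0$ there.

For $t>w_1$, let $\ell(s)=y_1+\sigma(y_1)s$. By the same concavity, for $s>0$,
\[
\max_y\big\{\ell(s)(y+D)-y^2/2-\kappa(y)s\big\}=V(y_1)+\rho(y_1)s .
\]
The function $\ell(s)^2/2-V(y_1)-\rho(y_1)s$ is convex, negative at $0$, and zero at $w_1$. So it is positive beyond $w_1$. Hence $\ell(t)>\sqrt{2\zeta t}$. Also $\ell(t)>z$ and $\ell(t)>kt>\phi(t)$. Thus $\psi(t)=\ell(s)$ for some $s\in[w_1,t)$. Since $\kappa>0$,
\[
G(t,y)<V(y_1)+\rho(y_1)s-\ell(s)^2/2\le0 .
\]

This proves the claim, which is \eqref{mult} for $a=1$ with $n(y,1)=\kappa(y)-g\ge0$. It gives \eqref{c2} for $t<0$; for $t>0$, \eqref{c2} is immediate. Together with $P\ge\zeta t$, it also gives \eqref{c3}, because $V(s)=\max\{0,\max_y[s(y+D)-y^2/2]\}$. So $(\psi,P)$ is a certificate.

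The choice of $(k,\hat z,u_0)$ gives $\int(\psi-\phi)Z=0$. Along the allocation, $e$ is either zero or proportional to $t$ on an outcome whose obedience constraint binds. Hence \eqref{cs} holds.

\emph{Step 4: Uniqueness and the product line.} Take $n(0,0)=\zeta$. By (S2), the claim, and Corollary \ref{c:kinds}, any solution gives each type only the outcomes listed for it. Types in $(w_1,t_2)$ then have $Z=z$. By (S1), $Z=z$ on all of $(-\mu,T)$, which determines the probabilities. Negative types face $v_L$ with positive probability and types above $w_1$ never do, so there is price discrimination.

The qualities followed by $v_L$ fill $[0,y_1]$. The positive qualities followed by $v_H$ fill $[kt_0,1]$. The product line is therefore $[0,1]$ if $y_1>kt_0$. As $D\to0$, $kt_0/D\to y^\circ$. Also, $y_1/D$ converges to the value of $\hat y$ at which the curve \eqref{limit}, with $\hat\chi(0)=y^\circ$, meets the line $\hat y+\hat\chi=z^\circ$. The hypothesis implies $z^\circ>2y^\circ$. That value of $\hat y$ then exceeds $y^\circ$ if and only if
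\[
\frac{(z^\circ-y^\circ)(z^\circ-2y^\circ)}{2(1-z^\circ+y^\circ)}>y^\circ .
\]
This rearranges to $y^\circ<(z^\circ)^2/(2+z^\circ)$. For $\gamma=1$ and $\mu=0.48$, the two sides are about $0.228$ and $0.332$.\qed

\end{document}
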